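\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{main}{\bf Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{claim}{\bf Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sol{\mathrm{Sol}_3}
\def\AdS{\mathbb{H}^{2,1}}
\def\Sp{\mathbb{S}^1_+}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Entire minimal graphs in $\Sol$ and maximal graphs in anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Bernstein problem for minimal graphs over a totally geodesic plane of
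the Thurston geometry $\Sol$. Up to translation, the entire graphs $x=f(y,z)$
correspond bijectively to an explicit set of Lipschitz and upper semicontinuous
data at infinity. No growth or symmetry is assumed. We also prove that $e^zf$ has a
limit almost everywhere as $z\to-\infty$, determine which limits occur and when they
determine the graph, and show that the limit vanishes only for the planes $x=ay+b$.
\end{abstract}

\section{Introduction}

The homogeneous space $\Sol$ is $\R^3$ with the metric
$e^{2z}dx^2+e^{-2z}dy^2+dz^2$. The Killing field $\partial_x$ is orthogonal to the
plane $\{x=0\}$, which is a totally geodesic copy of $\mathbb{H}^2$. Up to isometry,
this is the only totally geodesic plane of $\Sol$, see \cite[Section 2]{DM}. By an
{\sl entire graph} we mean a smooth surface $x=f(y,z)$, $(y,z)\in\R^2$.

Put $t=e^z$ and regard $f$ as a function of $p=(y,t)$ in the half-plane
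$\Pi=\{t>0\}$. The metric becomes $t^2dx^2+t^{-2}(dy^2+dt^2)$, the area element of the
graph is $\sqrt{t^{-4}+|Df|^2}\,dy\,dt$, and the graph is minimal exactly when
\begin{equation}\label{minimal}
\Div\Big(\frac{t^2Df}{W}\Big)=0,\qquad W=\sqrt{1+t^4|Df|^2}.
\end{equation}
Here and below $D$, $\Div$, the dot product and $|\cdot|$ are Euclidean.

The Bernstein problem asks for all the entire minimal graphs of a given space. In
$\R^3$ they are planes. In other Thurston geometries the situation is the following.
\begin{itemize}
\item In the Heisenberg space, Fern\'andez and Mira \cite{FM1} classified them by
means of holomorphic quadratic differentials.
\item In $\mathbb{H}^2\times\R$, every continuous function on the ideal circle is the
boundary value of an entire minimal graph \cite{NR}, and there are also parabolic
examples \cite{CR}.
\item In $\Sol$, Daniel and Mira \cite[Section 2.2]{DM} exhibited the entire minimal
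graphs
\begin{equation}\label{examples}
x=ay+b,\qquad x=ae^{-z},\qquad x=aye^{-z},\qquad x=ye^{-2z}.
\end{equation}
Minimal translation surfaces were studied in \cite{LM}, and Dirichlet problems of
Jenkins--Serrin type in \cite{Ng,DMN}. The classification of entire minimal graphs is
among the open problems of the survey \cite{FM2}.
\end{itemize}

We determine all the solutions of \eqref{minimal} on $\Pi$. The parameters come from
the flux of $\partial_x$. By \eqref{minimal} there is a function $g$ on $\Pi$ with
\begin{equation}\label{conjugate}
dg=\frac{t^2}{W}\,(f_y\,dt-f_t\,dy).
\end{equation}
Since $|Dg|<1$, it extends to $\overline\Pi$, and we normalize it by $g(0,0)=0$. Let
$\Sp$ be the open semicircle of unit vectors $\omega=(\omega_1,\omega_2)$ with
$\omega_2>0$. The {\sl asymptotic data} of $f$ are the functions
\begin{equation}\label{data}
\gamma(y)=g(y,0),\qquad
\psi^\pm(\omega)=\lim_{r\to\infty}\big(\pm g(r\omega)-r\big),
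\qquad y\in\R,\ \ \omega\in\Sp .
\end{equation}
The limits exist in $[-\infty,\infty)$ by monotonicity.

\begin{main}\label{Th-A}
The map $f\mapsto(\gamma,\psi^+,\psi^-)$ is a bijection from the set of entire minimal
graphs of $\Sol$, modulo translations in $x$, onto the set of triples such that
\begin{enumerate}[\rm (a)]
\item $\gamma:\R\to\R$ is $1$-Lipschitz, $\gamma(0)=0$, and $\gamma$ is neither of the
functions $\pm y$;
\item $\psi^\pm:\Sp\to[-\infty,\infty)$ are upper semicontinuous, and at least one of
them is identically $-\infty$;
\item $\psi^\pm(\omega)<\pm\gamma(y)-\omega_1y$ for all $y\in\R$ and $\omega\in\Sp$.
\end{enumerate}
\end{main}

The function $\gamma$ can be read directly from the growth of the graph.

\begin{main}\label{Th-B}
For every entire minimal graph $x=f(y,z)$ of $\Sol$, the limit
$$h(y)=\lim_{z\to-\infty}e^zf(y,z)\in[-\infty,+\infty]$$
exists for almost every $y$, and $\gamma'=h/\sqrt{1+h^2}$ almost everywhere, with the
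value $\pm1$ where $h=\pm\infty$. Moreover:
\begin{enumerate}[\rm (1)]
\item A measurable function $h:\R\to[-\infty,+\infty]$ arises in this way if and only if
it is neither almost everywhere $+\infty$ nor almost everywhere $-\infty$.
\item $h$ determines $f$ up to an additive constant if and only if
$\gamma(y)-\lambda y$ is unbounded both above and below for every $\lambda\in(-1,1)$.
\item $h=0$ almost everywhere if and only if $f=ay+b$ for some $a,b\in\R$.
\end{enumerate}
\end{main}

In particular, an entire minimal graph with finite boundary values along $\{t=0\}$ is
one of the planes $x=ay+b$, in contrast with $\mathbb{H}^2\times\R$. By the isometry
$(x,y,z)\mapsto(y,x,-z)$, both theorems also describe the graphs in the direction
$\partial_y$. Graphs along the remaining Killing fields are not treated here.

The proofs use the fact that the graph of $g$ is a maximal surface in a Poincar\'e chart
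of anti-de Sitter space. This is a correspondence of Calabi type \cite{Ca}, and a
special case of the duality for Killing submersions of Del Prete, Lee and Manzano
\cite{DLM}. Complete maximal surfaces of anti-de Sitter space are classified by their
ideal boundaries, by the work of Bonsante and Schlenker \cite{BoS} and of Labourie,
Toulisse and Wolf \cite{LTW}. These results do not give Theorem \ref{Th-A}, because a
Poincar\'e chart covers only a part of the space, and the graph of $g$ may end on the
null horizon of the chart. The functions $\psi^\pm$ record this trace, and our main task
is to show that it can be prescribed with no regularity beyond semicontinuity. They are
analogous to the null support functions used in Minkowski space by Bonsante, Seppi and
Smillie \cite{BSS}. We also adapt two known tools: the divergence lines of \cite{JS,Ma},
which are dual to the light segments of \cite{BS}, and the two-point maximum principle of
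\cite{BoS,LTW}.

Section \ref{sec-2} describes the correspondence and the horizon. Section \ref{sec-3}
shows that (a)--(c) are necessary and that the data determine the graph. In Section
\ref{sec-4} we study limits of maximal graphs, both inside the chart and on its horizon.
Section \ref{sec-5} contains the construction of the graphs and the proofs of Theorems
\ref{Th-A} and \ref{Th-B}.

\section{The conjugate maximal graph}\label{sec-2}

On $\Pi\times\R$, with coordinates $(p,s)$, consider the Lorentzian metric
\begin{equation}\label{ads}
t^{-2}(dy^2+dt^2-ds^2).
\end{equation}
A graph $s=g(p)$ is spacelike when $|Dg|<1$. Its area element is then $t^{-2}w\,dy\,dt$,
where $w=\sqrt{1-|Dg|^2}$, so its mean curvature vanishes exactly when
\begin{equation}\label{maximal}
\Div\Big(\frac{Dg}{t^2w}\Big)=0 .
\end{equation}

\begin{definition}
A smooth function $g$ on an open subset of $\Pi$ is called {\sl maximal} if it satisfies
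$|Dg|<1$ and \eqref{maximal}.
\end{definition}

On a convex domain a maximal function is $1$-Lipschitz, and we always extend it to the
closure. Equation \eqref{maximal} is invariant under $g\mapsto-g$, under translations in
$y$ and $s$, and under the homotheties of $(p,s)$.

\begin{proposition}\label{duality}
Let $\Omega\subseteq\Pi$ be a convex domain. Then \eqref{conjugate} defines a bijection,
modulo additive constants, between the solutions $f$ of \eqref{minimal} on $\Omega$ and
the maximal functions $g$ on $\Omega$. Its inverse is given by
\begin{equation}\label{inverse}
t^2f_y=\frac{g_t}{w},\qquad t^2f_t=-\frac{g_y}{w}.
\end{equation}
In the orthonormal frame $E_1=t^{-1}\partial_x$, $E_2=t\partial_y$, $E_3=t\partial_t$ of
$\Sol$, a unit normal of the graph of $f$ is
\begin{equation}\label{normal}
N=wE_1-g_tE_2+g_yE_3 .
\end{equation}
\end{proposition}

\begin{proof}
Each of \eqref{conjugate} and \eqref{inverse} implies $wW=1$, so the two systems are
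equivalent. The integrability condition of \eqref{conjugate} is \eqref{minimal}, and that
of \eqref{inverse} is \eqref{maximal}. Finally, $WN=E_1-t^2f_yE_2-t^2f_tE_3$.
\end{proof}

We shall need to look beyond the chart \eqref{ads}. Let $\R^{2,2}$ be $\R^4$ with the
quadratic form $\langle P,P\rangle=P_1^2-P_2^2-P_0P_3$. Anti-de Sitter space is the quadric
$\AdS=\{\langle P,P\rangle=-1\}$, and
$$\Phi(p,s)=t^{-1}\big(1,\ y,\ s,\ |p|^2-s^2\big)$$
is an isometry from \eqref{ads} onto $\AdS\cap\{P_0>0\}$. The maps $A\circ\Phi$, with
$A\in O(2,2)$, are the {\sl Poincar\'e charts}. They cover $\AdS$.

Set $C(P,Q)=-\langle P,Q\rangle$. If $P$ and $Q$ have coordinates $(p,s)$ and $(p',s')$
in any one Poincar\'e chart, then
\begin{equation}\label{separation}
C(P,Q)=1+\frac{|p-p'|^2-(s-s')^2}{2tt'} .
\end{equation}
Thus a subset $S$ of a chart is the graph of a $1$-Lipschitz function if and only if
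$C\ge1$ on $S\times S$. This condition does not depend on the chart. We also recall that
the position vector of a spacelike surface of $\AdS$ with zero mean curvature satisfies
\begin{equation}\label{laplace}
\Delta P=2P ,
\end{equation}
where $\Delta$ is the Laplacian of the induced metric.

The {\sl horizon} of $\Phi$ is $\AdS\cap\{P_0=0\}$. It consists of the points
$$R(\omega,\beta)=\omega_2^{-1}(0,\ \omega_1,\ 1,\ -2\beta),
\qquad\omega\in\Sp,\ \ \beta\in\R,$$
and of their images under $P_2\mapsto-P_2$, which is the isometry $s\mapsto-s$. The
following three facts are immediate from the formulas:
\begin{align}
&\Phi(p_n,s_n)\to R(\omega,\beta)\iff
|p_n|\to\infty,\quad \frac{p_n}{|p_n|}\to\omega,\quad s_n-|p_n|\to\beta,\label{hor-1}\\
&C\big(R(\omega,\beta),\Phi(p,s)\big)=1+\frac{s-p\cdot\omega-\beta}{\omega_2\,t},
\label{hor-2}\\
&C\big(R(\omega,\beta),R(\omega,\beta')\big)=1.\label{hor-3}
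\end{align}
By \eqref{separation} and \eqref{hor-3}, an arc of the curve
$\beta\mapsto R(\omega,\beta)$ is a straight null segment in any Poincar\'e chart that
contains it.

\section{Asymptotic data}\label{sec-3}

\subsection{Necessary conditions}

Let $g:\overline\Pi\to\R$ be any $1$-Lipschitz function. We define $\gamma_g$ and
$\psi_g^\pm$ by \eqref{data}, and we allow $\omega$ to lie in the closed semicircle. Note
that $\psi^-_g=\psi^+_{-g}$, and that the values of $\psi_g^\pm$ at the two endpoints
$(1,0)$ and $(-1,0)$ are determined by $\gamma_g$.

\begin{lemma}\label{support}
For every $q\in\overline\Pi$ and every $\omega$ in the closed semicircle,
\begin{equation}\label{inf}
\psi^\pm_g(\omega)=\lim_{r\to\infty}\big(\pm g(q+r\omega)-r\big)-q\cdot\omega
=\inf_{p\in\overline\Pi}\big(\pm g(p)-p\cdot\omega\big).
\end{equation}
Consequently, if $g(y,t_0)=\pm y+c$ for some $t_0\ge0$ and all $y$, then $g=\pm y+c$ on
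$\overline\Pi$.
\end{lemma}

\begin{proof}
It suffices to consider the upper sign. The function $g(q+r\omega)-r$ is non-increasing
in $r$. Call its limit $b(q)$. For $\rho>0$ we have
$$g\big(p+(r+\rho)\omega\big)-(r+\rho)\le g(q+r\omega)-r+|p-q+\rho\omega|-\rho .$$
Letting $r\to\infty$ and then $\rho\to\infty$ gives $b(p)\le b(q)+(p-q)\cdot\omega$. Hence
$b(q)-q\cdot\omega$ does not depend on $q$, which is the first equality. The second one
follows from the first and from $g\ge b$.

If $g(y,t_0)=y+c$, then the first equality gives $\psi_g^+(1,0)=c$ and
$\psi_g^-(-1,0)=-c$. By the second one, $y+c\le g\le y+c$.
\end{proof}

\begin{definition}
A triple $(\gamma,\psi^+,\psi^-)$ is {\sl admissible} if it satisfies conditions
(a)--(c) of Theorem \ref{Th-A}.
\end{definition}

\begin{proposition}\label{necessary}
If $g$ is maximal on $\Pi$ and $g(0,0)=0$, then its data are admissible.
\end{proposition}

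\begin{proof}
If $\gamma_g=\pm y$, then $g=\pm y$ by Lemma \ref{support}, against $|Dg|<1$. This proves
(a). By \eqref{inf}, $\psi_g^\pm$ is an infimum of continuous functions, so it is upper
semicontinuous. If $\psi_g^+(\omega)$ and $\psi_g^-(\omega')$ were both finite, with
$\omega,\omega'\in\Sp$, then \eqref{inf} would bound $p\cdot(\omega+\omega')$ from above on
$\Pi$. This fails on the ray $\{y=0\}$, and (b) follows. Finally,
$\pm g((y,0)+r\omega)-r$ is strictly decreasing in $r$, so (c) follows from \eqref{inf}
with $q=(y,0)$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{uniqueness}
Two maximal functions on $\Pi$ with the same asymptotic data coincide.
\end{theorem}

\begin{proof}
Let $g$ and $\tilde g$ be the two functions, and let $S,\tilde S\subset\AdS$ be the images
of their graphs under $\Phi$. Their functions $\psi^\pm$ agree on the closed semicircle.
Put
$$c=\inf\{C(P,Q):P\in S,\ Q\in\tilde S\}.$$
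If $c\ge1$, then \eqref{separation} with $p=p'$ gives $g=\tilde g$. So assume that $c<1$.

\begin{claim}\label{claim-1}
$c\ge0$.
\end{claim}

Fix $q\in\Pi$, let $Q=\Phi(q,\tilde g(q))$, and consider the closed sets
$$K^\pm=\{p\in\overline\Pi:\ \pm(g(p)-\tilde g(q))\ge|p-q|\}.$$
They do not meet $\partial\Pi$, because there $g=\tilde g$ and
$|\tilde g(p)-\tilde g(q)|<|p-q|$. Since $g$ is $1$-Lipschitz, each of them contains the
segment from $q$ to any of its points. If $K^\pm$ were unbounded, it would therefore
contain a ray $q+r\omega$, with $\omega$ in the closed semicircle. Then \eqref{inf} and
$|D\tilde g|<1$ would give
$$\psi_g^\pm(\omega)\ \ge\ \pm\tilde g(q)-q\cdot\omega\ >\ \psi^\pm_{\tilde g}(\omega),$$
which is false. Hence $K^+\cup K^-$ is a compact subset of $\Pi$. By \eqref{separation},
it corresponds to the set where $C(\cdot,Q)\le1$ on $S$. If this set is not empty, then
$C(\cdot,Q)$ attains its minimum on $S$, and at that point \eqref{laplace} gives
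$2C=\Delta C\ge0$. This proves the claim.

\begin{claim}\label{claim-2}
Let $P$ and $Q$ belong to the closures of $S$ and $\tilde S$ in $\AdS$, respectively. If
$C(P,Q)<1$, then $P\in S$ and $Q\in\tilde S$.
\end{claim}

Suppose that $P\notin S$. As $S$ is closed in the chart, $P$ lies on the horizon. After
changing the signs of $g$ and $\tilde g$ if necessary, $P=R(\omega,\beta)$. By continuity
$C(P,\cdot)\ge1$ on $S$. By \eqref{hor-2} and \eqref{inf}, this says that
$\psi^+_g(\omega)\ge\beta$. Then also $\psi^+_{\tilde g}(\omega)\ge\beta$, and the same
formulas give $C(P,\cdot)\ge1$ on $\tilde S$, hence on its closure. This is a
contradiction. The argument for $Q$ is the same, and the claim is proved.

\medskip
Now take $(P^j,Q^j)\in S\times\tilde S$ with $c_j=C(P^j,Q^j)<1$ and $c_j\to c$. By Claim
\ref{claim-1}, the vectors $P^j$ and $Q^j$ span a negative definite plane. Fix two
orthogonal vectors $T,T'\in\AdS$. There are $A_j\in O(2,2)$ such that
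$$A_jP^j=T,\qquad
A_jQ^j=c_jT+\sqrt{1-c_j^2}\,T'\ \longrightarrow\ T_c:=cT+\sqrt{1-c^2}\,T'.$$
Let $B$ be a compact neighborhood of $(T,T_c)$ in $\AdS\times\AdS$ on which $C<1$. By
Claim \ref{claim-2}, the set $B_j=B\cap(A_jS\times A_j\tilde S)$ is compact. It is not
empty for large $j$. Let $d$ be the Euclidean distance to $(T,T_c)$ in $\R^8$, put
$\varepsilon_j=\sqrt{c_j-c}+1/j$, and let $(X^j,Y^j)$ be a minimum point of
$$F_j=C+\varepsilon_jd^2$$
on $B_j$. Since $C\ge c$ on $B_j$,
$$d^2(X^j,Y^j)\le\frac{c_j-c}{\varepsilon_j}+d^2(A_jP^j,A_jQ^j)\longrightarrow0 .$$
So, for large $j$, the point $(X^j,Y^j)$ is a local minimum of $F_j$ on
$A_jS\times A_j\tilde S$.

The first derivatives of $F_j$ vanish there. Hence every tangent vector $v$ of $A_jS$ at
$X^j$ satisfies $\langle v,X^j\rangle=0$ and $\langle v,Y^j\rangle=O(\varepsilon_j|v|)$,
and similarly for $A_j\tilde S$ at $Y^j$. Both tangent planes therefore converge to the
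positive definite plane $\{T,T'\}^\perp$. Choose orthonormal bases $v_1,v_2$ and
$\tilde v_1,\tilde v_2$ of the two tangent planes that converge to one and the same basis.

For $i=1,2$, move $X^j$ and $Y^j$ simultaneously along the geodesics of the two surfaces
with initial velocities $v_i$ and $\tilde v_i$. Add the two second derivatives of $F_j$
so obtained. By \eqref{laplace}, the acceleration vectors add up to $2X^j$ and $2Y^j$,
respectively. In particular the penalty term contributes only $O(\varepsilon_j)$, and we
get
$$0\le4\,C(X^j,Y^j)-2\sum_{i=1}^2\langle v_i,\tilde v_i\rangle+O(\varepsilon_j).$$
The right-hand side tends to $4c-4<0$. This contradiction finishes the proof.
\end{proof}

\section{Limits of maximal graphs}\label{sec-4}

\subsection{Null segments}

A {\sl null segment} of a $1$-Lipschitz function $g$ is a segment $[p,q]$, with $p\neq q$,
such that $|g(p)-g(q)|=|p-q|$. A limit of maximal functions can only degenerate along such
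segments, and they cannot stop in the interior of the domain. This is known in greater
generality \cite{BS,B}. We include a short proof, by the method of divergence lines
\cite{JS,Ma,Ng}, because we also need the convergence of the gradients.

We use the curvature estimate of Schoen \cite{Sc} (see also \cite{RST}). In $\Sol$ it says
that the norm of the second fundamental form of a two-sided stable minimal surface is at
most $k/\min\{1,\delta\}$, where $\delta$ is the intrinsic distance to the boundary and
$k$ is a universal constant.

\begin{proposition}\label{limits}
Let $g_n$ be maximal functions on a convex domain $\Omega\subseteq\Pi$ which converge
locally uniformly to $g$. Let $p\in\Omega$, and suppose that $Dg_n(p)\to\omega$ along a
subsequence.
\begin{enumerate}[\rm (i)]
\item If $|\omega|<1$, then $g$ is maximal near $p$ and $Dg(p)=\omega$.
\item If $|\omega|=1$, then $g(p+r\omega)=g(p)+r$ for all $r\in\R$ with
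$p+r\omega\in\Omega$.
\end{enumerate}
In particular, if $g$ has no null segment then it is maximal, and if it has one then $g$
is affine on the whole chord of $\Omega$ that contains it.
\end{proposition}

\begin{proof}
Let $\Sigma_n$ be the minimal graphs over $\Omega$ given by Proposition \ref{duality}. The
Jacobi function $\langle\partial_x,N\rangle$ is positive on $\Sigma_n$, so $\Sigma_n$ is
stable. The projection of $\Sol$ onto the hyperbolic plane $\Pi$ does not increase
distances. Hence, over any compact set $K\subset\Omega$, the $\Sigma_n$ have uniformly
bounded curvature, and around each of their points over $K$ they contain a disk of a fixed
radius which is a graph over its tangent plane, with uniform estimates.

Let $p_n\to p$ in $K$, with $Dg_n(p_n)\to\omega$. Translate $\Sigma_n$ in the direction
$x$ so that it passes through $(0,p_n)$. Along a subsequence, the disks centered at these
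points converge smoothly to a minimal disk $\Sigma$, on which
$\langle\partial_x,N\rangle\ge0$.

If $|\omega|<1$, then by \eqref{normal} the disk $\Sigma$ is transverse to $\partial_x$ at
its center. So the translated functions $f_n$ converge smoothly near $p$, and so do the
$g_n$, by \eqref{conjugate}. Taking $p_n=p$, we obtain (i).

If $|\omega|=1$, then $\langle\partial_x,N\rangle$ vanishes at the center of $\Sigma$, and
so it vanishes identically by the strong maximum principle. Thus $\Sigma$ is a piece of a
cylinder $\R\times\Gamma$, with $\Gamma\subset\Pi$. The area element of such a cylinder is
$dx$ times the Euclidean length element of $\Gamma$. Therefore $\Gamma$ is a straight
segment, and by \eqref{normal} we have $N=-\omega_2E_2+\omega_1E_3$ on $\Sigma$. It
follows that there are $\rho>0$, depending only on $K$ and $\Omega$, and curves $p_n(r)$,
$|r|\le\rho$, which converge in $C^1$ to $p+r\omega$ and along which $Dg_n\to\omega$
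uniformly. Integrating $dg_n$ along them, we get $g(p+r\omega)=g(p)+r$ for $|r|\le\rho$.
The argument can be repeated at the points $p_n(\pm\rho)$. In finitely many steps it covers
any compact part of the chord through $p$, and this proves (ii).

If $g$ has no null segment, then (i) holds at every point. Finally, suppose that
$g(p+r\omega')=g(p)+r$ for small $|r|$, where $|\omega'|=1$. Then (i) cannot hold at $p$.
So (ii) holds for some $\omega$, and for small $r>0$,
$$2r=g(p+r\omega)-g(p-r\omega')\le r\,|\omega+\omega'|.$$
This forces $\omega=\omega'$.
\end{proof}

We say that a sequence of convex domains $\Omega_n\subseteq\Pi$ {\sl exhausts} $\Pi$ if
every compact subset of $\Pi$ lies in $\Omega_n$ for all large $n$.

\begin{corollary}\label{regular}
Let $\Omega_n$ exhaust $\Pi$, and let $g_n$ be maximal functions on $\Omega_n$ which
converge locally uniformly to $g$. If the data of $g$ are admissible, then $g$ is maximal
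on $\Pi$.
\end{corollary}

\begin{proof}
Otherwise, by Proposition \ref{limits}, there is a line that meets $\Pi$ and along which
$g$ is affine with slope $\pm1$. If the line is horizontal, then $\gamma_g=\pm y$ by Lemma
\ref{support}, against (a). If not, it meets $\Pi$ in a ray $(y,0)+r\omega$ with
$\omega\in\Sp$. For one of the two signs, \eqref{inf} then gives
$\psi_g^\pm(\omega)=\pm\gamma_g(y)-\omega_1y$, against (c).
\end{proof}

\subsection{Behavior on the horizon}

For general $1$-Lipschitz functions, $\psi^\pm$ can jump upwards in a locally uniform
limit. For instance, the functions $\min\{t,n\}$ have $\psi^+\equiv-\infty$, and their
limit does not. The next result shows that this cannot happen for maximal functions. The
reason is that a jump would produce a null segment on the horizon which stops at an interior
point of a second Poincar\'e chart.

\begin{theorem}\label{horizon}
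Let $\Omega_n$ be bounded convex domains that exhaust $\Pi$, and let $g_n$ be maximal
functions on $\Omega_n$ which converge locally uniformly to $g$. Let $\omega\in\Sp$ be such
that $\beta=\psi_g^+(\omega)$ is finite. Then, along a subsequence, there are points
$p_n\in\partial\Omega_n$ with
\begin{equation}\label{attained}
|p_n|\to\infty,\qquad\frac{p_n}{|p_n|}\to\omega,\qquad
\liminf_{n\to\infty}\big(g_n(p_n)-|p_n|\big)\ge\beta .
\end{equation}
\end{theorem}

\begin{proof}
Assume that there are no such points. Let $S_n\subset\AdS$ be the image under $\Phi$ of
the graph of $g_n$ over $\overline\Omega_n\cap\Pi$, and let $\partial S_n$ be its part over
$\partial\Omega_n$. Since $\Omega_n$ is bounded, $S_n$ is closed in $\AdS$. Moreover,
$C\ge1$ on $S_n\times S_n$. By \eqref{hor-1} and our assumption, the point
$R=R(\omega,\beta)$ has a neighborhood which misses $\partial S_n$ for all large $n$.

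We first find a null segment that ends at $R$. Fix $q\in\Pi$, and let $p_n$ be the point
where the ray $q+r\omega$ leaves $\Omega_n$. Then $|p_n|\to\infty$, and
$|p|-p\cdot\omega\to0$ as $p$ goes to infinity along the ray. As \eqref{attained} fails
along every subsequence, there is $\delta>0$ such that
$$g_n(p_n)-p_n\cdot\omega\le\beta-\delta\qquad\text{for large }n.$$
On the other hand, on each bounded part of the ray the functions $g_n(p)-p\cdot\omega$
converge uniformly to $g(p)-p\cdot\omega\ge\beta$. Hence, for each
$\beta'\in(\beta-\delta,\beta)$, they take the value $\beta'$ at points of the ray that go
to infinity with $n$. By \eqref{hor-1}, the point $R(\omega,\beta')$ is a limit of points of
the $S_n$. Letting $\beta'\to\beta$, we see that $R$ is such a limit too.

Now take a Poincar\'e chart $\Psi$ with $R=\Psi(q_0,0)$. Let $U$ be an open disk with
center $q_0$ and radius $\rho$, so small that $\overline U\subset\Pi$ and that
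$\Psi(\overline U\times[-2\rho,2\rho])$ misses $\partial S_n$ for large $n$. By
\eqref{separation}, the set $\Psi^{-1}(S_n)$ is the graph of a $1$-Lipschitz function
$G_n$ on some subset of $\Pi$. It contains points that tend to $(q_0,0)$, so $|G_n|<2\rho$
over $U$ for large $n$. The part of the domain of $G_n$ that lies in $U$ is closed in $U$,
because $S_n$ is closed. It is also open, because $S_n\setminus\partial S_n$ is a spacelike
surface. Therefore $G_n$ is a maximal function on all of $U$.

A subsequence of the $G_n$ converges uniformly to a function $G$. The graph of $G$ contains
the points $\Psi^{-1}(R(\omega,\beta'))$ for $\beta'<\beta$ close to $\beta$, and these
form a straight null segment. By Proposition \ref{limits}, the graph of $G$ also contains
the continuation of this segment across $U$. Thus, for some $\beta''>\beta$, the point
$R(\omega,\beta'')$ is a limit of points of the $S_n$, along the subsequence. Passing to
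the limit in the inequality $C\ge1$ on $S_n\times S_n$ and using \eqref{hor-2}, we obtain
$$g(p)\ge p\cdot\omega+\beta''\qquad\text{for all }p\in\Pi.$$
By \eqref{inf}, this contradicts $\psi_g^+(\omega)=\beta$.
\end{proof}

Applied to $-g_n$, the theorem gives the corresponding statement for $\psi_g^-$.

\section{Existence and classification of entire graphs}\label{sec-5}

\subsection{Construction from the asymptotic data}

We need the solvability of the Dirichlet problem for maximal surfaces, due to Gerhardt
\cite{G} and Bartnik \cite[Theorem 4.1]{B}, in the following special case.

\begin{lemma}[\cite{G,B}]\label{dirichlet}
Let $\Omega$ be an open disk with $\overline\Omega\subset\Pi$, and let
$G\in C^\infty(\overline\Omega)$ satisfy $|DG|<1$ on $\overline\Omega$. Then there is a
maximal function on $\Omega$ which is continuous on $\overline\Omega$ and equal to $G$ on
$\partial\Omega$.
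\end{lemma}

\begin{theorem}\label{existence}
Every admissible triple $(\gamma,\psi^+,\psi^-)$ is the triple of asymptotic data of a
maximal function on $\Pi$.
\end{theorem}

\begin{proof}
The change $g\mapsto-g$ replaces the data by $(-\gamma,\psi^-,\psi^+)$. So we may assume
that $\psi^-\equiv-\infty$. For $p=(y,t)\in\overline\Pi$, define
$$G(p)=\max\Big\{\gamma(y),\ \sup_{\omega\in\Sp}\big(p\cdot\omega+\psi^+(\omega)\big)\Big\}.$$
Condition (c) with $y=0$ gives $\psi^+<0$, so $G$ is finite and $1$-Lipschitz.

Let us check that $G$ has the prescribed data. By (c) we have $\gamma_G=\gamma$. From
$G\ge\gamma(y)\ge-|y|$ we get $\psi^-_G=-\infty$ on $\Sp$. Clearly $\psi_G^+\ge\psi^+$. For
the reverse inequality, let $\omega^0\in\Sp$ and $\beta>\psi^+(\omega^0)$, and write
$$G(r\omega^0)-r=\max\Big\{\gamma(r\omega^0_1)-r,\
\sup_{\omega\in\Sp}\big(\psi^+(\omega)-r(1-\omega\cdot\omega^0)\big)\Big\}.$$
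The first entry tends to $-\infty$ as $r\to\infty$. In the supremum, the terms with $\omega$
in some neighborhood of $\omega^0$ are less than $\beta$, by upper semicontinuity. The
remaining terms tend uniformly to $-\infty$. Hence $\psi_G^+(\omega^0)\le\beta$, and so
$\psi^+_G=\psi^+$ on $\Sp$.

For $n\ge2$, let $\Omega_n$ be the disk with center $(0,n)$ and radius $n-1/n$. These disks
exhaust $\Pi$. Mollifying $G$ and multiplying by a constant slightly less than $1$, we find
smooth functions $G_n$ with $|DG_n|<1$ and $|G_n-G|\le1/n$ on $\overline\Omega_n$. By Lemma
\ref{dirichlet} there are maximal functions $g_n$ on $\Omega_n$ with
\begin{equation}\label{boundary}
|g_n-G|\le1/n\qquad\text{on }\partial\Omega_n .
\end{equation}
The $g_n$ are $1$-Lipschitz, and each point of $\partial\Pi$ is a limit of points of the
circles $\partial\Omega_n$. Hence a subsequence converges locally uniformly to a
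$1$-Lipschitz function $g$ with $\gamma_g=\gamma$.

Let $\omega\in\Sp$ and $p\in\Omega_n$, and let $p+r\omega$, $r>0$, be a point of
$\partial\Omega_n$. Then
$$g_n(p)\ge g_n(p+r\omega)-r\ge G(p+r\omega)-r-\tfrac1n
\ge p\cdot\omega+\psi^+(\omega)-\tfrac1n .$$
So $\psi_g^+\ge\psi^+$ on $\Sp$. Conversely, suppose that $\beta=\psi_g^+(\omega)$ is finite,
and take the points $p_n\in\partial\Omega_n$ given by Theorem \ref{horizon}. By
\eqref{attained} and \eqref{boundary}, for every $p\in\overline\Pi$,
$$G(p)\ge\liminf_{n\to\infty}\big(G(p_n)-|p_n-p|\big)\ge p\cdot\omega+\beta .$$
Thus $\beta\le\psi_G^+(\omega)=\psi^+(\omega)$. The same argument, applied to $-g_n$ and
$-G$, gives $\psi_g^-\le\psi_G^-=-\infty$ on $\Sp$.

So $g$ has the prescribed data. By Corollary \ref{regular}, it is maximal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-A}]
By Proposition \ref{duality}, the entire minimal graphs modulo translations in $x$
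correspond bijectively to the maximal functions on $\Pi$ with $g(0,0)=0$. The map that sends
such a function to its data takes values in the admissible triples by Proposition
\ref{necessary}. It is injective by Theorem \ref{uniqueness} and surjective by Theorem
\ref{existence}.
\end{proof}

\subsection{Boundary values}

The first assertion of Theorem \ref{Th-B} holds in the following pointwise form.

\begin{theorem}\label{fatou}
Let $f$ be a solution of \eqref{minimal} on $\Pi$, with data $(\gamma,\psi^+,\psi^-)$. If
$\gamma$ is differentiable at $y_0$ and $\lambda=\gamma'(y_0)$, then
$$\lim_{t\to0}t\,f(y_0,t)=\frac{\lambda}{\sqrt{1-\lambda^2}},$$
where the right-hand side is $\pm\infty$ if $\lambda=\pm1$.
\end{theorem}

\begin{proof}
Let $g$ be given by \eqref{conjugate}, and let $r_n\searrow0$. The functions
$$g_n(p)=\frac{g\big((y_0,0)+r_np\big)-\gamma(y_0)}{r_n}$$
are maximal on $\Pi$. Along a subsequence they converge, locally uniformly on
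$\overline\Pi$, to a $1$-Lipschitz function $g_\infty$ with $g_\infty(y,0)=\lambda y$. We
claim that $g_\infty(y,t)=\lambda y$ on $\Pi$. For $|\lambda|=1$ this follows from Lemma
\ref{support}.

Let $|\lambda|<1$. Take $\omega\in\Sp$ and a compact arc $I\subset\Sp$ with $\omega$ in its
interior. By \eqref{inf}, condition (c) and upper semicontinuity, there is $\delta>0$ such
that
$$\psi^+_{g_n}(\omega')=\frac{\psi^+(\omega')+\omega'_1y_0-\gamma(y_0)}{r_n}
<-\frac{\delta}{r_n}\qquad\text{for all }\omega'\in I .$$
For fixed $n$, the functions $\omega'\mapsto g_n(\rho\omega')-\rho$ are continuous and
decrease to $\psi^+_{g_n}$ as $\rho\to\infty$. By the compactness of $I$, there is
$\rho_n\ge n$ with $g_n(\rho_n\omega')-\rho_n<-\delta/r_n$ on $I$. For the half-disks
$\Omega_n=\Pi\cap\{|p|<\rho_n\}$, condition \eqref{attained} therefore fails for every finite
$\beta$. By Theorem \ref{horizon}, $\psi^+_{g_\infty}(\omega)=-\infty$. In the same way
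$\psi^-_{g_\infty}(\omega)=-\infty$. Thus $g_\infty$ has the same data as the maximal
function $\lambda y$. By Corollary \ref{regular} it is maximal, and the claim follows from
Theorem \ref{uniqueness}.

In both cases, Proposition \ref{limits} shows that $(\lambda,0)$ is the only possible
accumulation point of $Dg_n(0,1)=Dg(y_0,r_n)$. As the sequence $r_n$ was arbitrary,
$Dg(y_0,t)\to(\lambda,0)$ when $t\to0$. By \eqref{inverse},
$$-t^2f_t(y_0,t)\longrightarrow\frac{\lambda}{\sqrt{1-\lambda^2}} ,$$
and l'H\^opital's rule, applied to $f/t^{-1}$, gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th-B}]
A Lipschitz function is differentiable almost everywhere. So Theorem \ref{fatou} gives the
existence of $h$ and the formula
$$\gamma(y)=\int_0^y\frac{h}{\sqrt{1+h^2}} .$$
This formula is a bijection between the measurable functions $h:\R\to[-\infty,+\infty]$,
modulo equality almost everywhere, and the $1$-Lipschitz functions with $\gamma(0)=0$. The
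functions $\gamma=\pm y$ correspond to $h=\pm\infty$. For any other $\gamma$ the triple
$(\gamma,-\infty,-\infty)$ is admissible, and so (1) follows from Theorem \ref{Th-A}.

By (c), the value $\psi^\pm(\omega)$ can be finite only if $\pm\gamma(y)-\omega_1y$ is
bounded below. Conversely, suppose that this function is bounded below for some sign and
some $\omega$. Then we get a second admissible triple by giving $\psi^\pm(\omega)$ any real
value less than its infimum, and keeping all the other values equal to $-\infty$. This
proves (2).

If $h=0$, then $\gamma=0$. By (b) and (c), the admissible triples are then
$(0,-\infty,-\infty)$ and those whose only finite value is one of $\psi^+(0,1)$ and
$\psi^-(0,1)$, which can be any negative number. Now $f=ay+b$ solves \eqref{minimal}, with
$$g(y,t)=\int_0^t\frac{a\tau^2\,d\tau}{\sqrt{1+a^2\tau^4}} .$$
For $a=0$ this gives the first triple. For $\pm a>0$ it gives
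$$\psi^\pm(0,1)=-\frac{\kappa}{\sqrt{|a|}},\qquad
\kappa=\int_0^\infty\Big(1-\frac{\tau^2}{\sqrt{1+\tau^4}}\Big)d\tau\in(0,\infty).$$
So the planes $x=ay+b$ realize all these triples, and (3) follows from Theorem \ref{Th-A}.
\end{proof}

\begin{corollary}
Let $x=f(y,z)$ be an entire minimal graph of $\Sol$. If, for almost every $y$, the function
$f(y,z)$ stays bounded as $z\to-\infty$, then $f=ay+b$. In particular, if $f$ is bounded then
the graph is a totally geodesic plane.
\end{corollary}

\begin{remark}
For $a>0$, the last three examples in \eqref{examples} have $\psi^-\equiv-\infty$ on $\Sp$,
and their other data are as follows.
$$\begin{array}{c|c|c|c}
f & g & h & \psi^+\\ \hline
\rule{0pt}{2.8ex} ae^{-z} & ay/\sqrt{1+a^2} & a & -\infty\\
\rule{0pt}{2.8ex} aye^{-z} & \sqrt{a^{-2}+y^2+t^2}-a^{-1} & ay & -a^{-1}\\
\rule{0pt}{2.8ex} ye^{-2z} & \sqrt{y^2+t^2/2} & \pm\infty\ \text{ for }\pm y>0 & -\infty
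\end{array}$$
For $h=ay$, condition (c) reads $\psi^+(\omega)<(\omega_2-1)/a$ and $\psi^-\equiv-\infty$.
Thus $x=aye^{-z}$ belongs to a family of entire minimal graphs with the same $h$, which is
parametrized by all the upper semicontinuous functions that satisfy this inequality.
\end{remark}

\end{document}
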